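\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\tp}{\widetilde{\mathbb{P}}}
\newcommand{\te}{\widetilde{\mathbb{E}}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Large-time estimates for Schr\"odinger semigroups]{Large-time estimates and progressive intrinsic ultracontractivity of Schr\"odinger semigroups with confining potentials}
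\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when, and in which region of space-time, the heat kernel $u_t(x,y)$ of $-\Delta+V$ is governed by the ground state term $e^{-\lambda_0t}\varphi_0(x)\varphi_0(y)$. For every nonnegative locally bounded confining potential in $\R^d$, the ratio of the two is shown to be the distribution function of a hitting time, up to an error which is uniform in $y$. This gives a necessary and sufficient condition for progressive intrinsic ultracontractivity (pIUC). The property is not monotone in the growth of the potential. If $V$ is radial and comparable to a doubling profile $W$, then pIUC holds if and only if $\int^\infty W^{-1/2}<\infty$ or $\int^\infty W^{-3/2}=\infty$. In particular, for $V(x)=|x|^\alpha$ it fails exactly when $2/3<\alpha\leq2$; for $\alpha\leq2/3$ we find the largest radius on which it holds, including the constant. The second integral condition is sufficient for every confining potential bounded by $W$. For $d\geq2$ and $2/3<\alpha\leq 2$ we construct potentials comparable to $|x|^\alpha$ which do have pIUC, so in this range the size of $V$ does not decide the matter. We also identify, up to a constant factor, the time from which $u_t(x,y)$ is asymptotic to the ground state term on a given ball, for all measurable potentials with doubling profiles.

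\medskip\noindent
2020 \emph{MS Classification}: 47D08, 60J65, 35K08.
\end{abstract}

\maketitle

\section{Introduction}

Let $H=-\Delta+V$ be a Schr\"odinger operator in $L^2(\R^d,dx)$, $d\geq1$. Throughout the paper $V:\R^d\to[0,\infty)$ is a locally bounded Borel function which is \emph{confining}, i.e.\ $V(x)\to\infty$ as $|x|\to\infty$. The operators $e^{-tH}$ then have continuous, positive and symmetric kernels $u_t(x,y)\leq(4\pi t)^{-d/2}$. The spectrum of $H$ consists of eigenvalues $0<\lambda_0<\lambda_1\leq\ldots$, and the normalized ground state $\varphi_0$ is bounded and strictly positive, see \cite{Simon}. The large-time behaviour of the semigroup is encoded in the \emph{intrinsic kernel}
\[
q_t(x,y):=\frac{u_t(x,y)}{e^{-\lambda_0t}\varphi_0(x)\varphi_0(y)}.
\]
For fixed $x$ and $y$ it converges to $1$ as $t\to\infty$. Our goal is to describe it when the spatial variables are free to move with $t$.

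The semigroup is \emph{intrinsically ultracontractive} (IUC) if $q_t$ is bounded for every $t>0$. In that case the convergence is uniform. This notion is due to Davies and Simon \cite{DS}, who proved that $V(x)=|x|^\alpha$ gives an IUC semigroup if and only if $\alpha>2$. For regular radial potentials the criterion is $\int^\infty V^{-1/2}\,dr<\infty$, see Alziary and Tak\'a\v{c} \cite{AT}.

Kaleta and Schilling \cite{KS} discovered that, for a large class of \emph{nonlocal} Schr\"odinger operators, a substitute for IUC survives however slowly the potential grows. We use it in the form stated by Baraniewicz and Kaleta \cite[Section 6.1]{BK}. The semigroup is \emph{progressively intrinsically ultracontractive} (pIUC) if there are $C,t_0>0$ and a function $\rho(t)\uparrow\infty$ such that
\begin{equation}\label{eq:piuc}
q_t(x,y)\leq C,\qquad |x|\wedge|y|\leq\rho(t),\quad t\geq t_0.
\end{equation}
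The definition in \cite{KS} also asks for $q_t(x,y)\geq1/C$ in the same region. We call this stronger property \emph{two-sided pIUC}.

For $-\Delta+V$ beyond the IUC regime, global two-sided estimates of $u_t(x,y)$ were found by Baraniewicz and Kaleta \cite{BK} and by Chen and Wang \cite{CW}, for potentials comparable to doubling radial profiles. The large-time problem is a principal motivation of \cite{BK}, where it is observed that these estimates give a qualitative counterpart of \eqref{eq:piuc}. However, the upper and the lower bounds carry different constants in the exponents. After division by the ground state term they leave an uncertainty which is exponential in $t$, in $|x|\sqrt{V(x)}$ and in $|y|\sqrt{V(y)}$. So they do not decide whether \eqref{eq:piuc} is true, even for $V(x)=|x|$.

We settle this question by estimating $q_t$ directly. The answer differs from the nonlocal one. For potentials satisfying $1+V(x)\asymp(1+|x|)^\alpha$ it reads as follows.
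\begin{itemize}
\item If $\alpha>2$, the semigroup is IUC, as is known from \cite{DS}.
\item If $2/3<\alpha\leq2$, then pIUC fails for every radial potential, but for $d\geq2$ it holds for some nonradial ones.
\item If $0<\alpha\leq2/3$, then pIUC always holds.
\end{itemize}
These statements come from an estimate, and a criterion, which are valid for all confining potentials.

The theorems are stated in Section \ref{sec:results}, and Section \ref{sec:prelim} collects the tools. Section \ref{sec:general} treats general potentials, Section \ref{sec:doubling} those with doubling profiles, and Section \ref{sec:nonradial} contains the nonradial construction. Examples and further comparison with earlier work are in Section \ref{sec:examples}.

\subsection*{Notation}
$B_r(x)$ is the open ball with centre $x$ and radius $r$, and $B_r=B_r(0)$. The letters $c,C$ denote positive constants which may change from line to line. Unless stated otherwise, they depend only on $d$, $V$, and the profile $W$ and radius $r_0$ fixed below. We write $f\asymp g$ if $cg\leq f\leq Cg$.

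\section{Presentation of results}\label{sec:results}

Fix a continuous nondecreasing \emph{upper profile} $W:[0,\infty)\to[1,\infty)$, so that $V(x)\leq W(|x|)$ for all $x$. Every potential has one. Put
\[
A(r):=\int_0^rW(s)^{1/2}ds,\qquad \Theta(r):=\int_0^rW(s)^{-1/2}ds,\qquad \Xi(r):=\int_0^rW(s)^{-3/2}ds .
\]
Let $\gamma:=\lambda_1-\lambda_0$, and fix $r_0\geq1$ such that $V\geq\lambda_0+1$ outside $B_{r_0}$.

The kernel $q_t$ is the transition density, with respect to $\mu(dx):=\varphi_0(x)^2dx$, of the \emph{ground state diffusion}. We denote its law and expectation by $\tp_x$ and $\te_x$. Let $T_r:=\inf\{t\geq0:|X_t|\leq r\}$, $T:=T_{r_0}$, and
\[
\kappa(t):=\sup_{y\in\R^d}\tp_y(t<T\leq t+1).
\]
By the Markov property, $\kappa$ is nonincreasing. Our first main result shows that this single function controls the heat kernel at large times.

\begin{theorem}\label{th:main}
For every confining potential we have the following estimates.
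\begin{itemize}
\item[(1)] For all $x,y\in\R^d$ and $t\geq2$,
\[
\big|q_t(x,y)-\tp_y(T\leq t)\big|\leq C\,(1+|x|)\,W(|x|+2)^{\frac{d+1}{2}}\ \frac{\kappa(t/2)+e^{-\gamma t/2}}{\varphi_0(x)^2}.
\]
\item[(2)] For all $r\geq r_0+1$ and $t\geq Cr\sqrt{W(r+2)}$ there are $x,y\in\R^d$ with $\big||x|-r\big|<1$ and
\[
q_t(x,y)\geq\frac{c}{r^d\,W(r+2)}\ \frac{\kappa(2t)}{\varphi_0(x)^2}.
\]
\end{itemize}
\end{theorem}

The second result characterizes pIUC and gives an explicit sufficient condition. It requires no symmetry, no regularity and no lower profile of $V$.

\begin{theorem}\label{th:criterion}
For every confining potential the following holds.
\begin{itemize}
\item[(1)] The semigroup is pIUC if and only if $\kappa(t)\to0$ as $t\to\infty$. In that case \eqref{eq:piuc} holds with any $C>1$, for suitable $\rho$ and $t_0$.
\item[(2)] The semigroup is two-sided pIUC if and only if $\sup_y\te_yT<\infty$.
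\item[(3)] If $\Xi(\infty)=\infty$, then the semigroup is pIUC.
\end{itemize}
\end{theorem}

The estimates become explicit for the class of potentials considered in \cite[Example 6.2]{BK} and \cite{CW}, namely when there is $m\geq1$ such that
\begin{equation}\tag{D}\label{eq:D}
W(2r)\leq mW(r),\quad r\geq0,\qquad\text{and}\qquad W(|x|)\leq m\big(1+V(x)\big),\quad x\in\R^d.
\end{equation}
We write
\[
r(t,x):=\Theta^{-1}\big((\Theta(|x|)-t)\vee0\big)\qquad\text{and, if }\Theta(\infty)=\infty,\qquad \sigma(t):=\sqrt{1+\Xi(\Theta^{-1}(t))}.
\]

\begin{theorem}\label{th:doubling}
Assume \eqref{eq:D} and let $t_0>0$. With constants which may depend on $t_0$, we have the following estimates.
\begin{itemize}
\item[(1)] For all $x\in\R^d$ and $t\geq t_0$,
\[
c\exp\big(cA(r(Ct,x))\big)\leq q_t(x,x)\leq C\exp\big(CA(r(ct,x))\big).
\]
In particular, the semigroup is IUC if and only if $\Theta(\infty)<\infty$.
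\item[(2)] For all $x,y\in\R^d$ and $t\geq t_*:=t_0+C\Theta(|x|\vee|y|)$,
\[
|q_t(x,y)-1|\leq Ce^{-\gamma(t-t_*)}.
\]
\item[(3)] If $\Theta(\infty)=\infty$, then two-sided pIUC fails, and $c/t\leq\kappa(t)\leq C/\sigma(t)$ for $t\geq1$. If, in addition, $V$ is radial or $d=1$, then $\kappa(t)\asymp1/\sigma(t)$ for $t\geq1$.
\end{itemize}
\end{theorem}

If $\Theta(\infty)=\infty$, the time $t_*$ has the right order: by Part (1), $q_t(x,x)\to\infty$ when $|x|\to\infty$ and $t_0\leq t\leq c\Theta(|x|)$. Theorems \ref{th:criterion} and \ref{th:doubling} immediately give an integral test.

\begin{corollary}\label{cor:test}
Assume \eqref{eq:D}, and let $V$ be radial or $d=1$. Then the semigroup is pIUC if and only if
\[
\int_0^\infty\frac{dr}{W(r)^{1/2}}<\infty\qquad\text{or}\qquad\int_0^\infty\frac{dr}{W(r)^{3/2}}=\infty .
\]
\end{corollary}

Symmetry is not needed for sufficiency. Our last theorem shows that it is needed for necessity.

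\begin{theorem}\label{th:nonradial}
Let $d\geq2$. Let $W\geq1$ be continuous, nondecreasing and unbounded, with $W(2r)\leq mW(r)$ and $\int_0^\infty r\,W(r)^{-1}dr=\infty$. Then there is a potential $V\geq0$ with $1+V(x)\asymp W(|x|)$ whose semigroup is pIUC.
\end{theorem}

\subsection*{Structure of the estimates}
Started at a distant point $y$, the ground state diffusion moves inwards with speed of order $\sqrt W$ and reaches $B_{r_0}$ after a time of order $\Theta(|y|)$. If $\Theta(\infty)=\infty$, then for any large $t$ we can choose $y$ so that the diffusion arrives near the moment $t$. The equilibrium density $\varphi_0^2$ is very small on its way, so $q_t(x,y)$ is large there, unless the arrival time is spread out. Crossing a shell of width $W^{-1/2}$ adds at least $cW^{-2}$ to the variance of the arrival time, and summing over shells gives $\Xi$. For radial potentials there is no other source of randomness. A nonradial potential can add one, by repeatedly offering two routes with comparable probabilities and different travel times.

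\subsection*{Ideas of the proofs}
Theorem \ref{th:main} is obtained by splitting the paths at the time $T$. Those which have already arrived are handled by the spectral gap. Those which have not, and are near $x$, must arrive soon, so their mass is bounded by $\kappa$. We estimate $\kappa$ through the characteristic function of $T$. The unknown function $\varphi_0$ drops out of this estimate once we condition on exit positions from small balls. The time $\Theta$ comes from using $1/\varphi_0$ as a Lyapunov function.

Some ingredients have predecessors. The variance of hitting times governs the tail $\sigma$-field of one-dimensional diffusions, see Fristedt and Orey \cite{FO} and R\"osler \cite{Roesler}. Burdzy and Salisbury \cite{BS} found the test $\int^\infty f^3=\infty$ for parabolic minimality of a harmonic function in a tube of width $f$. Our integral $\Xi$ corresponds to $f=W^{-1/2}$. The comparison of $-\log\varphi_0$ with $V$ goes back to Rosen's lemma, see \cite{DS}, and the spectral gap is combined with estimates of $e^{-tH}\mathbf 1$ in \cite{KS2}.

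\section{Preliminaries}\label{sec:prelim}

Let $\pr_x$, $\ex_x$ refer to the Brownian motion with generator $\Delta$, and let $\tau_D$ be the first exit time from $D$. Under $\pr_0$, the time $\tau_{B_1}$ is independent of the exit position, has some finite exponential moments, and has a density which is bounded away from zero on $[1,2]$. We also have, with $C=C(d)$,
\begin{equation}\label{eq:exit}
\ex_0\big[e^{-\lambda\tau_{B_r}}\big]\leq Ce^{-\sqrt\lambda\,r/2},\qquad \pr_0(\tau_{B_r}\leq t)\leq Ce^{-r^2/(4dt)} .
\end{equation}
The first bound is \cite[Lemma 4.3]{BK}, and the second follows from the reflection principle.

The ground state diffusion is a conservative strong Markov process with generator $\Delta+2\nabla\log\varphi_0\cdot\nabla$ (note that $\varphi_0\in C^1$). For a stopping time $S$ and an $\mathcal F_S$-measurable $F\geq0$,
\begin{equation}\label{eq:doob}
\te_x[F;\,S<\infty]=\frac1{\varphi_0(x)}\,\ex_x\Big[F\,e^{-\int_0^S(V(X_s)-\lambda_0)ds}\varphi_0(X_S);\,S<\infty\Big].
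\end{equation}
Put $\psi:=\log(\|\varphi_0\|_\infty/\varphi_0)\geq0$. By \eqref{eq:doob} and the choice of $r_0$,
\begin{equation}\label{eq:tail}
\tp_y(T>t)\leq e^{\psi(y)-t}.
\end{equation}
The eigenfunction expansion and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:gap}
q_t(x,x)\geq1,\qquad|q_{t+s}(x,y)-1|\leq e^{-\gamma s}\sqrt{q_t(x,x)\,q_t(y,y)},\qquad t>0,\ s\geq0 .
\end{equation}

Fix $\varepsilon\in(0,1/2]$ such that $\ex_0\exp(\lambda_0\varepsilon^2\tau_{B_1})<\infty$, and define the local scale
\[
\ell(r):=\varepsilon\,W(r+2)^{-1/2}.
\]
Let $|x|\leq r+1$ and $\ell=\ell(r)$. Then $\ell^2V\leq1$ on $B_{2\ell}(x)$. We apply the elliptic and parabolic Harnack inequalities for bounded potentials \cite{AS}, rescaled to this ball, to $\varphi_0$ and to $e^{\lambda_0t}u_t(\cdot,y)$. This gives, uniformly in $r$ and $x$,
\begin{equation}\label{eq:ehi}
\varphi_0(z)\asymp\varphi_0(x),\qquad|z-x|\leq\ell,
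\end{equation}
and, for all $y\in\R^d$ and $t\geq\ell^2$,
\begin{equation}\label{eq:phi}
q_t(x,y)\leq C\inf_{z\in B_\ell(x)}q_{t+\ell^2}(z,y)\leq\frac{C}{\ell^d\varphi_0(x)^2}\,\tp_y\big(X_{t+\ell^2}\in B_\ell(x)\big).
\end{equation}
Iterating \eqref{eq:ehi} along a segment issuing from the origin, we get
\begin{equation}\label{eq:psi}
\psi^*(r):=\max_{|x|\leq r}\psi(x)\leq C(1+r)\sqrt{W(r+2)}.
\end{equation}

For a real random variable $Y$ let $\mathcal Q(Y,\eta):=\sup_t\pr(t\leq Y\leq t+\eta)$. We use the inequalities of Esseen and of Kolmogorov and Rogozin, see \cite[Chapter III]{Petrov}. With an absolute constant $C$,
\begin{equation}\label{eq:esseen}
\mathcal Q(Y,1)\leq C\int_{-1}^1\big|\ex e^{i\theta Y}\big|\,d\theta,
\end{equation}
and, for independent $Y_1,\dots,Y_n$ and any $\eta_k\in(0,1]$,
\begin{equation}\label{eq:KR}
\mathcal Q(Y_1+\dots+Y_n,1)\leq C\Big(\sum_{k=1}^n\eta_k^2\big(1-\mathcal Q(Y_k,\eta_k)\big)\Big)^{-1/2}.
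\end{equation}

\section{The proofs for general potentials}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{th:main}]
(1) Let $\ell=\ell(|x|)$ and $s=t-\ell^2\geq t/2$. By the Chapman--Kolmogorov identity and the strong Markov property,
\[
q_t(x,y)=\te_y\big[q_{\ell^2}(x,X_s)\big]=\te_y\big[q_{t-T}(x,X_T);\,T\leq s\big]+\te_y\big[q_{\ell^2}(x,X_s);\,T>s\big]=:\mathrm I_1+\mathrm I_2 .
\]
We have $q_{\ell^2}(z,z)\leq C\ell^{-d}\varphi_0(z)^{-2}$ for every $z$, and $\varphi_0(X_T)\geq c$. Hence \eqref{eq:gap} yields
\[
\big|\mathrm I_1-\tp_y(T\leq s)\big|\leq\frac{C}{\ell^d\varphi_0(x)}\,\te_y\big[e^{-\gamma(t-T)};\,T\leq t\big]\leq\frac{C}{\ell^d\varphi_0(x)}\big(e^{-\gamma t/2}+\kappa(t/2)\big),
\]
where in the last step we divided $(t/2,t]$ into intervals of length at most one. Moreover, $\tp_y(s<T\leq t)\leq\kappa(t/2)$.

By \eqref{eq:tail} and \eqref{eq:ehi}, there is $b=\psi(x)+C$ such that $\tp_w(T\leq b-1)\geq1/2$ for all $w\in B_\ell(x)$. The Markov property then gives $\tp_z(X_{2\ell^2}\in B_\ell(x))\leq2\,\tp_z(T\leq b)$ for every $z$. So, by \eqref{eq:phi},
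\[
\mathrm I_2\leq\frac{C}{\ell^d\varphi_0(x)^2}\,\te_y\big[\tp_{X_s}(T\leq b);\,T>s\big]=\frac{C\,\tp_y(s<T\leq s+b)}{\ell^d\varphi_0(x)^2}\leq\frac{C(b+1)\,\kappa(t/2)}{\ell^d\varphi_0(x)^2}.
\]
The claim follows from \eqref{eq:psi} and the boundedness of $\varphi_0$.

(2) Write $\psi^*=\psi^*(r)$ and $\ell=\ell(r)$. By \eqref{eq:psi} we may assume that $t\geq3\psi^*$. If $\kappa(2t)\leq2e^{\psi^*-t}$, then $\kappa(2t)\varphi_0(x)^{-2}\leq C\leq Cq_t(x,x)$ for any $x$ with $|x|=r$, and we are done. Suppose that $\kappa(2t)>2e^{\psi^*-t}$.

Let $\kappa_r(t):=\sup_y\tp_y(t<T_r\leq t+1)$, which is nonincreasing in $t$. We split the event $\{2t<T\leq2t+1\}$ according to whether $T_r\leq t$, or $T_r>t$ and $T_r\in(2t-j,2t-j+1]$ for some integer $j\geq0$. The strong Markov property at $T_r$ and \eqref{eq:tail} give
\[
\kappa(2t)\leq e^{\psi^*-t}+\kappa_r(t)\sum_{j\geq0}\big(1\wedge e^{\psi^*+1-j}\big)\leq\tfrac12\kappa(2t)+(\psi^*+4)\,\kappa_r(t).
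\]
Let $E:=\{x:||x|-r|<\ell\}$. By \eqref{eq:doob} and \eqref{eq:ehi}, the diffusion started at $z\in\partial B_r$ stays in $B_\ell(z)\subset E$ for time $\ell^2$ with probability at least $c$. Also, $q_s(x,y)\leq\sup_zq_t(x,z)$ for $s\geq t$. Therefore
\[
c\,\ell^2\kappa_r(t)\leq\sup_y\int_t^{t+2}\tp_y(X_s\in E)\,ds\leq Cr^{d-1}\ell\,\sup_{x\in E,\,z\in\R^d}\varphi_0(x)^2q_t(x,z).
\]
The last two displays and \eqref{eq:psi} complete the proof.
\end{proof}

The next lemma is the source of both integral tests.

\begin{lemma}\label{lem:spread}
For all $r\geq r_0$ and $|y|\geq r$,
\begin{equation}\label{eq:laplace}
\te_y\big[e^{-T_r}\big]\leq C\exp\big(-c(\Theta(|y|)-\Theta(r))\big).
\end{equation}
Moreover, for all $y\in\R^d$ and $t\geq0$,
\begin{equation}\label{eq:conc}
\tp_y(t<T\leq t+1)\leq C\big(1+\Xi(|y|)\big)^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Define $a_0=r$, $\ell_k=\ell(a_k)$ and $a_{k+1}=a_k+\ell_k$, so that $a_k\uparrow\infty$. Let $|z|=a_{k+1}$ and $S=\tau_{B_{\ell_k}(z)}$. By \eqref{eq:doob}, the law of $(S,X_S)$ under $\tp_z$ has, with respect to its law under $\pr_z$, a density of the form
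\[
\frac{\varphi_0(\xi)}{\varphi_0(z)}\,v(s,\xi),\qquad\text{where}\quad e^{-s/\ell_k^2}\leq v(s,\xi)\leq e^{\lambda_0s}.
\]
Under $\pr_z$ the variables $S$ and $X_S$ are independent. Hence under $\tp_z$ the conditional law of $S$ given $X_S=\xi$ is
\[
\frac{v(s,\xi)\,\pr_z(S\in ds)}{\ex_z[v(S,\xi)]} .
\]
The denominator is bounded, by the choice of $\varepsilon$. Consequently, this law dominates $c$ times the uniform distribution on $[\ell_k^2,2\ell_k^2]$, and
\begin{equation}\label{eq:onestep}
\te_z\big[e^{-S}\,\big|\,X_S\big]\leq1-c\ell_k^2,\qquad\big|\te_z\big[e^{i\theta S}\,\big|\,X_S\big]\big|\leq1-c\theta^2\ell_k^4,\quad|\theta|\leq1 .
\end{equation}

Let $\zeta=-1$ or $\zeta=i\theta$, and put $f(z)=\te_z[e^{\zeta T_r}]$ and $m_k=\sup_{|z|\geq a_k}|f(z)|$. By the strong Markov property, $m_{k+1}$ is the supremum of $|f|$ over the sphere $|z|=a_{k+1}$. On that sphere $f(z)=\te_z[e^{\zeta S}f(X_S)]$ and $|X_S|\geq a_k$. So $m_{k+1}$ is at most $m_k$ times the corresponding bound in \eqref{eq:onestep}. If $a_n\leq|y|<a_{n+1}$ and $p\in\{1,3\}$, then
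\[
\sum_{k<n}\ell_k^{\,p+1}\geq\varepsilon^p\int_r^{a_n}W(s+2)^{-p/2}ds\geq\varepsilon^p\Big(\int_r^{|y|}W(s)^{-p/2}ds-2\Big).
\]
For $p=1$ this proves \eqref{eq:laplace}. For $p=3$ and $r=r_0$ it gives $|\te_ye^{i\theta T}|\leq C\exp(-c\theta^2\Xi(|y|))$ for $|\theta|\leq1$, a bound which is trivial for $|y|<r_0$. Now \eqref{eq:conc} follows from \eqref{eq:esseen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:criterion}]
(1) If $\kappa(t)\to0$, then the right-hand side in Theorem \ref{th:main}(1) tends to zero uniformly for $|x|\leq\rho(t)$, provided $\rho(t)\uparrow\infty$ slowly enough. By symmetry of $q_t$ we get \eqref{eq:piuc} with any $C>1$.

Conversely, assume \eqref{eq:piuc}. Let $D=\{|x|>r_0\}$ and let $q^D_t\leq q_t$ be the symmetric transition density of the diffusion killed at $T$. The function $F_t(x):=\sup_yq_t^D(x,y)$ is nonincreasing in $t$. Fix $x\in D$, $r>|x|$ and $s>0$, and put $S=s\wedge\tau_{B_r}$. If $t-s\geq t_0$ and $\rho(t-s)\geq r$, then for every $y\in D$,
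\[
q_t^D(x,y)=\te_x\big[q^D_{t-S}(X_S,y);\,S<T\big]\leq C\big(\tp_x(T>s)+\tp_x(\tau_{B_r}\leq s)\big).
\]
Letting $t$, then $r$, and then $s$ tend to infinity, we see that $F_t(x)\to0$.

Take $0\leq\chi\in C_c^\infty(B_{r_0+1})$ with $\chi=1$ on $\overline B_{r_0}$. We have $\te_y\chi(X_{t\wedge T})=\tp_y(T\leq t)+\te_y[\chi(X_t);\,t<T]$. The function $\chi_1:=\Delta\chi+2\nabla\log\varphi_0\cdot\nabla\chi$ is bounded, and Dynkin's formula gives
\[
\tp_y(t<T\leq t+1)\leq\te_y[\chi(X_t);\,t<T]+\int_t^{t+1}\te_y\big[|\chi_1(X_s)|;\,s<T\big]ds\leq C\int_{D\cap B_{r_0+1}}F_t\,d\mu .
\]
The right-hand side does not depend on $y$, and it tends to zero by bounded convergence.

(2) If $\sup_y\te_yT<\infty$, then $\tp_y(T>t)\to0$ uniformly in $y$, and two-sided pIUC follows from Theorem \ref{th:main}(1). Conversely, if $\inf_yq_t(0,y)>0$ for some $t\geq1$, then \eqref{eq:phi} gives $\inf_y\tp_y(T\leq t+1)>0$. By the Markov property, $\sup_y\te_yT<\infty$.

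(3) By \eqref{eq:tail}, for every $r>0$,
\begin{equation}\label{eq:far}
\lim_{t\to\infty}\kappa(t)\leq\sup_{|y|>r}\ \sup_{t\geq0}\ \tp_y(t<T\leq t+1).
\end{equation}
By \eqref{eq:conc} the right-hand side tends to zero as $r\to\infty$, and Part (1) applies.
\end{proof}

\section{The proof of the estimates for doubling profiles}\label{sec:doubling}

In this section we assume \eqref{eq:D}. Then $W(r+2)\asymp W(r)$ and $1+A(r)\asymp(1+r)\sqrt{W(r)}$, and
\begin{equation}\label{eq:Vlow}
V(x)-\lambda_0\geq cW(|x|),\qquad|x|\geq r_0 .
\end{equation}
We first recall the usual ground state estimates: there is $b>0$ such that
\begin{equation}\label{eq:gs}
cA(|x|)-C\leq\psi(x)\leq b\big(1+A(|x|)\big),\qquad\mu(\R^d\setminus B_r)\leq Ce^{-cA(r)} .
\end{equation}
The upper bound on $\psi$ is \eqref{eq:psi}. For the lower one, apply \eqref{eq:doob} with $F=1$ and $S=\tau_{B_{|x|/2}(x)}$, $|x|\geq2r_0$, and use \eqref{eq:Vlow} and \eqref{eq:exit}. The bound on $\mu$ follows by integration, because $A(r)\geq r$.

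\begin{lemma}\label{lem:lyapunov}
There is $c_0>0$ such that $\te_x\big[e^{\psi(X_t)}\big]\leq C\exp\big(bA(r(c_0t,x))\big)$ for all $x\in\R^d$ and $t\geq0$.
\end{lemma}

\begin{proof}
By \eqref{eq:doob},
\begin{equation}\label{eq:M}
M(t):=\te_x\big[e^{\psi(X_t)}\big]=e^{\psi(x)+\lambda_0t}\,\ex_x\big[e^{-\int_0^tV(X_s)ds}\big].
\end{equation}
By Tonelli's theorem the last expectation equals $1-\int_0^t\ex_x[V(X_s)e^{-\int_0^sV(X_u)du}]\,ds$. Hence $M$ is locally absolutely continuous, and
\[
M'(t)=-\te_x\big[(V(X_t)-\lambda_0)e^{\psi(X_t)}\big]\qquad\text{for a.e. }t.
\]
Define $\xi(t)$ by $M(t)=2\exp\big(b(1+A(\xi(t)))\big)$ if $M(t)>2e^b$, and $\xi(t)=0$ otherwise. Then $\xi$ is locally absolutely continuous and $\xi(0)\leq|x|$.

If $\xi(t)>0$, then by \eqref{eq:gs} the event $\{|X_t|\leq\xi(t)\}$ contributes at most half of $M(t)$. On its complement, $1+V(X_t)\geq W(\xi(t))/m$. Thus
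\[
b\sqrt{W(\xi)}\,\xi'=\frac{M'}{M}\leq1+\lambda_0-\frac{W(\xi)}{2m}\qquad\text{a.e. on }\{\xi>0\}.
\]
Choose $r_1>0$ with $W(r_1)\geq4m(1+\lambda_0)$. Almost everywhere on $\{\xi>r_1\}$ we obtain $(\Theta\circ\xi)'\leq-c_0$, where $c_0=1/(4mb)$. Hence $\xi(t)\leq r_1\vee r(c_0t,x)$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:variance}
If $V$ is radial or $d=1$, then under $\tp_y$ we have $\Var T\leq C(1+\Xi(|y|))$.
\end{lemma}

\begin{proof}
Let $a_k$, $\ell_k$ be as in the proof of Lemma \ref{lem:spread}, with $a_0=r_0$, and let $a_n<|y|\leq a_{n+1}$. Up to the time $T$, the process $|X_t|$ is a one-dimensional diffusion. Therefore $T$ is the sum of the independent passage times from $|y|$ to $a_n$, from $a_n$ to $a_{n-1}$, and so on. If $a_k<|z|\leq a_{k+1}$, then \eqref{eq:doob}, \eqref{eq:Vlow} and \eqref{eq:ehi} give
\[
\te_z\exp\big(cW(a_k)T_{a_k}\big)\leq\frac{\varphi_0(a_kz/|z|)}{\varphi_0(z)}\leq C .
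\]
Consequently,
\[
\Var T\leq C\sum_{k\leq n}W(a_k)^{-2}\leq C\sum_{k\leq n}\ell_kW(a_k+2)^{-3/2}\leq C\,\Xi(a_{n+1})\leq C(1+\Xi(|y|)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:doubling}]
(1) Write $t=2s+t_0/2$, so that $s\geq t/4$. Since $u_{t_0/2}\leq C$, the semigroup property gives $u_t(x,x)\leq C\big(\int u_s(x,z)dz\big)^2$. By \eqref{eq:M} this means that $q_t(x,x)\leq CM(s)^2$, and the upper bound follows from Lemma \ref{lem:lyapunov}.

For the lower bound let $r=r(C_1t,x)$, where $C_1$ is large. If $r\leq r_0$, we use $q_t(x,x)\geq1$. Otherwise \eqref{eq:laplace} gives $\tp_x(T_r\leq t/2)\leq Ce^{t/2-cC_1t}\leq1/2$. By the Cauchy--Schwarz inequality,
\[
\frac14\leq\Big(\int_{|z|>r}q_{t/2}(x,z)\,\mu(dz)\Big)^2\leq q_t(x,x)\,\mu(\R^d\setminus B_r),
\]
and we conclude by \eqref{eq:gs}. For the statement on IUC, note that $q_t(x,y)^2\leq q_t(x,x)q_t(y,y)$ and that, for $t>0$, the function $r(t,\cdot)$ is bounded if and only if $\Theta(\infty)<\infty$.

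(2) By Part (1), $q_{t_*}(x,x)$ and $q_{t_*}(y,y)$ are bounded by a constant. It remains to apply \eqref{eq:gap}.

(3) By \eqref{eq:laplace} and Jensen's inequality, $\te_yT\to\infty$ as $|y|\to\infty$. So two-sided pIUC fails, by Theorem \ref{th:criterion}(2).

The function $\sigma(t)^2=1+\int_0^tW(\Theta^{-1}(s))^{-1}ds$ is increasing, concave and at most $1+t$. In particular, $\sigma(at)\asymp\sigma(t)$ for every fixed $a>0$. By the Markov property, \eqref{eq:tail} and Lemma \ref{lem:lyapunov},
\begin{equation}\label{eq:arrived}
\tp_y(T>t)\leq e^{-t/2}\,\te_y\big[e^{\psi(X_{t/2})}\big]\leq Ce^{-t/2}\qquad\text{if }\ \Theta(|y|)\leq c_0t/2 .
\end{equation}
For the remaining $y$ we use \eqref{eq:conc}. Together these give $\kappa(t)\leq C/\sigma(t)$.

As $\kappa$ is nonincreasing, it suffices to prove the lower bounds for large $t$. Choose $y$ with $\Theta(|y|)=C_1t$. If $C_1$ and then $C_2$ are large enough, \eqref{eq:laplace} and \eqref{eq:arrived} yield $\tp_y(t<T\leq C_2t)\geq3/4$. Hence $\kappa(t)\geq c/t$. If $V$ is radial or $d=1$, then by Lemma \ref{lem:variance} and Chebyshev's inequality,
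\[
\tp_y\big(T>t,\ |T-\te_yT|\leq C\sigma(t)\big)\geq1/2 .
\]
This probability is at most $C\sigma(t)\kappa(t)$, which completes the proof.
\end{proof}

\section{The construction of nonradial potentials}\label{sec:nonradial}

We build the potential from annular blocks. In each of them the diffusion has to choose between a short route through a high potential and a long route through a low one. The block is described in rescaled variables.

\begin{lemma}\label{lem:block}
Let $d\geq2$. There are constants $K,L,R_*,c>0$, depending only on $d$, with the following property. For every $R\geq R_*$ there are a Borel function $w:\{R/2<|x|<3R\}\to[1,K]$, a sphere $\mathcal S\subset\{R<|x|<2R\}$ and stopping times $\beta\leq\delta\leq T_R$, with $\delta-\beta$ determined by the path after $\beta$, such that the following holds. Whenever a confining potential satisfies $V-\lambda_0=w$ on $\{R/2<|x|<3R\}$ and $V\geq\lambda_0$ outside $B_R$, and $|y|=2R$, then
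\begin{itemize}
\item[(a)] $\tp_y(X_\delta\in\mathcal S)\geq c$;
\item[(b)] $\tp_y$-a.s.\ on $\{X_\delta\in\mathcal S\}$, the conditional law of $\delta-\beta$ given $(X_\beta,X_\delta)$ gives mass at most $1-c$ to every interval of length $h:=R/(4L^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $x=(x_1,x')$, and put $o=\frac32Re_1$ and $p^\pm=o\pm he_1$. Let $\Gamma$ be the union of the spheres $\partial B_R$ and $\partial B_{2R}$, the segment $[Re_1,2Re_1]$, and the \emph{detour}, which is the polygonal line with consecutive vertices
\[
p^+,\qquad p^++Lhe_2,\qquad p^-+Lhe_2,\qquad p^- .
\]
Up to a dilation, $\Gamma$ depends only on $d$ and $L$. There is $\Lambda=\Lambda(d,L)$ such that any $z,z'\in\Gamma$ are joined by a curve in $\Gamma$ of length at most $\Lambda|z-z'|$. Let
\[
N=\{x:\dist(x,\Gamma)\leq1\},\qquad J=\{x:|x_1-o_1|<h-2,\ |x'|\leq1\}\subset N,
\]
and define
\[
w=a\ \text{ on }J,\qquad w=1\ \text{ on }N\setminus J,\qquad w=K\ \text{ off }N .
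\]
Finally, let $G^\pm=\overline B_g(p^\pm)$. The parameters satisfy $L\geq8$, $1\leq a\leq a_*\leq K$, $g\geq2$ and $h\geq10g$. They will be chosen in the order $L,a_*,K,g,R_*,a$, and only $a$ will depend on $R$. In this proof $c$ and $C$ may depend on $d,L,K,g$, but not on $R$, $a$ or the values of $V$ outside the annulus.

\smallskip
\emph{Step 1. The weights of the two routes.} Let $S$ be the hitting time of $G^-$. For $z\in G^+$ we split the event $\{S<T_R\}$ into
\[
E_1=\{S<\tau_{B_{Lh/2}(o)}\},\quad E_2=\{\tau_{B_{Lh/2}(o)}<S<\tau_{B_{L^2h}(o)}\},\quad E_3=\{\tau_{B_{L^2h}(o)}<S<T_R\},
\]
and we write $\cW_z(E)=\ex_z\big[\exp\big(-\int_0^S(V(X_u)-\lambda_0)du\big);E\big]$. For $i=1,2$ the function $z\mapsto\cW_z(E_i)$ depends only on $w$ and solves $\Delta v=wv$ in $B_{2g}(p^+)$. By the Harnack inequality,
\begin{equation}\label{eq:Wh}
\cW_z(E_i)\asymp\cW_{p^+}(E_i),\qquad z\in G^+,\ i=1,2 .
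\end{equation}

Let $\nu$ and $\chi$ be the principal Dirichlet eigenvalue and eigenfunction of the unit ball in $\R^{d-1}$, with $\chi(0)=\max\chi=1$, and let $k=\sqrt{a+\nu}$. The function
\[
v(x)=\chi(x')\,\frac{\sinh(k(o_1+h-x_1))}{\sinh(2kh)}
\]
solves $\Delta v=av$ in the cylinder $\{|x_1-o_1|<h,\ |x'|<1\}$, where $w\leq a$. It is at most $1$ on the base contained in $G^-$ and vanishes on the rest of the boundary. Hence $\cW_x(E_1)\geq v(x)$ in the cylinder. Taking $x=p^+-e_1$ and using \eqref{eq:Wh}, we get
\begin{equation}\label{eq:W1low}
\cW_z(E_1)\geq c\,e^{-2(\sqrt a+\sqrt\nu)h},\qquad z\in G^+ .
\end{equation}
On $E_1$ the path crosses the slab $\{|x_1-o_1|<h-g\}$ within $B_{Lh/2}(o)$. In this ball $w\geq1$, and $w\geq a$ on the slab. The one-dimensional Feynman--Kac formula for the first coordinate gives
\begin{equation}\label{eq:W1up}
\ex_z\Big[e^{S}e^{-\int_0^Sw(X_u)du};E_1\Big]\leq\frac1{\cosh\big(2\sqrt{a-1}\,(h-g)\big)}\leq Ce^{-2(\sqrt a-1)h}.
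\end{equation}
With $s:=2\sqrt\nu+3$, the estimates \eqref{eq:W1low} and \eqref{eq:W1up} imply
\begin{equation}\label{eq:fast}
\cW_z(E_1\cap\{S>sh\})\leq Ce^{-h}\,\cW_z(E_1).
\end{equation}

We have $w=1$ within distance $1$ of the detour. By the Markov property, Brownian motion follows the detour inside this neighbourhood, at unit speed, at a cost of a factor depending only on $d$ per unit of length. This and \eqref{eq:Wh} give the first of the following bounds, and the other three follow from \eqref{eq:exit}. There are $b_1,b_2>0$, depending only on $d$, such that for $z\in G^+$,
\begin{equation}\label{eq:W2}
\begin{gathered}
c\,e^{-b_1Lh}\leq\cW_z(E_2)\leq Ce^{-Lh/8},\\
\cW_z(E_2\cap\{S\leq(s+2)h\})\leq Ce^{-b_2L^2h},\qquad\cW_z(E_3)\leq Ce^{-b_2L^2h}.
\end{gathered}
\end{equation}
We now fix $L$ such that $L/8>2(1+\sqrt\nu)$ and $b_2L>b_1$, and then $a_*$ such that $2(\sqrt{a_*}-1)>b_1L$.

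\smallskip
\emph{Step 2. The diffusion passes through $G^+$ and $G^-$.} We show that $K$ and $g$ can be chosen so that
\begin{equation}\label{eq:gates}
\tp_y(X\text{ hits }G^+\text{ before }T_R)\geq\tfrac12\quad\text{for }|y|=2R,\qquad\text{and}\qquad\tp_{p^+}(S<T_R)\geq\tfrac12 .
\end{equation}
Since $w\leq a_*$ on $N$, Harnack chains along $\Gamma$ give $\varphi_0(z')\leq e^{b_3(1+|z-z'|)}\varphi_0(z)$ for $z,z'\in\Gamma$, where $b_3$ does not depend on $K$ or $g$. Fix $K\geq a_*$ with $\sqrt K\geq2(b_3+1)$. For points within distance $4$ of $\Gamma$ we then have $\varphi_0(z')\leq Ce^{b_3|z-z'|}\varphi_0(z)$.

Let $S_N$ be the hitting time of $N$, and let $R<|\xi|<2R$ and $\dist(\xi,\Gamma)\leq4$. Before $S_N$ a path started at $\xi$ sees only the value $w=K$. So \eqref{eq:doob} and \eqref{eq:exit} yield
\begin{equation}\label{eq:jump}
\tp_\xi\big(|X_{S_N}-\xi|\geq u\big)\leq C\sum_{n\geq\lfloor u\rfloor}e^{b_3n}e^{-\sqrt K\,n/2}\leq Ce^{-u},\qquad u\geq0 .
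\end{equation}

For $z\in\Gamma$, define the \emph{departures from $z$} as follows. Wait until the path visits $\overline B_2(z)$, record its next exit time from $B_4(z)$, and repeat. Each such passage contributes a factor at most $\vartheta:=\ex_0e^{-\tau_{B_2}}<1$ to the weight in \eqref{eq:doob}, and $\varphi_0\asymp\varphi_0(z)$ on $\overline B_4(z)$. Starting from the first visit to $\overline B_2(z)$, we see that the probability of at least $n$ departures before $T_R$ is at most $C\vartheta^n$. Thus the expected number of departures from $z$ before $T_R$ is at most $C$.

Let $p$ be one of the points $p^\pm$. It cuts $\Gamma$ into two parts, $\Gamma^{\rm out}\supset\partial B_{2R}$ and $\Gamma^{\rm in}\supset\partial B_R$, which meet only at $p$. Hence $\Lambda|z-z'|\geq|z-p|$ for $z\in\Gamma^{\rm out}$ and $z'\in\Gamma^{\rm in}$. Let $N^{\rm out}$ and $N^{\rm in}$ be the closed $1$-neighbourhoods of these parts, with $B_g(p)$ removed. Take a maximal $1$-separated subset of $\Gamma^{\rm out}$, and let $z_j$ be those of its points for which $|z_j-p|\geq g-2$. The balls $\overline B_2(z_j)$ cover $N^{\rm out}$, and for $g>5\Lambda+2$,
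\[
\dist(z_j,N^{\rm in})\geq|z_j-p|/\Lambda-1>4 .
\]

Consider a path which starts in $N^{\rm out}$ and reaches $\partial B_R$ without hitting $\overline B_g(p)$. Its last visit to $N^{\rm out}$ before it first hits $N^{\rm in}$ takes place in some $\overline B_2(z_j)$. This visit is followed by a departure from $z_j$, at a point $\xi$ with $R<|\xi|<2R$. The next point of $N$ on the path lies in $N^{\rm in}$, at distance at least $|z_j-p|/\Lambda-5$ from $\xi$. By the strong Markov property at the departures and \eqref{eq:jump}, the probability of all such paths is at most
\[
C\sum_je^{-|z_j-p|/\Lambda}.
\]
No constant in this step depends on $g$. The points $z_j$ are $1$-separated and lie outside $B_{g-2}(p)$, so the bound is less than $1/2$ once $g$ is large. We fix such a $g$, and \eqref{eq:gates} follows.

\smallskip
\emph{Step 3. Balancing the routes.} Let $R$ be large. By \eqref{eq:W1low}, \eqref{eq:W1up} and \eqref{eq:W2}, the difference $\cW_{p^+}(E_1)-\cW_{p^+}(E_2)$ is positive for $a=1$ and negative for $a=a_*$. It is continuous in $a$, so we can choose $a$ for which it vanishes. This defines $w$.

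By \eqref{eq:Wh}, \eqref{eq:fast} and \eqref{eq:W2}, for large $R$ and all $z\in G^+$, both
\[
\cW_z(E_1\cap\{S\leq sh\})\qquad\text{and}\qquad\cW_z(E_2\cap\{S>(s+2)h\})
\]
are at least $c\,\cW_z(S<T_R)$. We have $\varphi_0\asymp\varphi_0(p^-)$ on $G^-$, so by \eqref{eq:doob} the same is true with $\tp_z$ in place of $\cW_z$. The Harnack inequality for $z\mapsto\varphi_0(z)\tp_z(S<T_R)$ and \eqref{eq:gates} show that $\tp_z(S<T_R)\geq c$ on $G^+$. Therefore
\begin{equation}\label{eq:split}
\tp_z\big(S<T_R,\ S\leq sh\big)\geq c,\qquad\tp_z\big(S<T_R,\ S>(s+2)h\big)\geq c,\qquad z\in G^+ .
\end{equation}

Let $\mathcal S=\partial B_{2g}(p^-)$, and let $\beta$ be the minimum of $T_R$ and the hitting time of $G^+$. After $\beta$, wait until the path hits $G^-$ and then $\mathcal S$. Let $\delta$ be the minimum of this moment and $T_R$. Then (a) follows from \eqref{eq:gates} and \eqref{eq:split}.

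Let $\omega$ be the uniform distribution on $\mathcal S$ and $\tau=\tau_{B_{2g}(p^-)}$. For $\xi\in G^-$,
\[
c\,\omega\leq\tp_\xi(X_\tau\in\cdot\,,\ \tau\leq1)\leq\tp_\xi(X_\tau\in\cdot\,)\leq C\omega .
\]
Indeed, this holds for Brownian motion, and it transfers to $\tp_\xi$ by \eqref{eq:doob} and the Harnack inequality. Combining it with \eqref{eq:split}, we find that given $X_\beta\in G^+$ and $X_\delta\in\mathcal S$, each of the events $\{\delta-\beta\leq sh+1\}$ and $\{\delta-\beta>(s+2)h\}$ has conditional probability at least $c$. No interval of length $h$ meets both of these ranges, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nonradial}]
Let $R_n=8^n$ and $M_n=W(R_n)$. For all $n\geq1$ with $R_n\geq R_*$, let $w_n$ be the function given by Lemma \ref{lem:block} for $R=R_n\sqrt{M_n}$. Put $U(x)=M_nw_n(\sqrt{M_n}\,x)$ on the disjoint annuli $\{R_n/2<|x|<3R_n\}$, $U=0$ on $B_1$, and $U(x)=W(|x|)$ elsewhere.

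The bottom of the spectrum of $-\Delta+U-\lambda\mathbf 1_{B_1}$ is continuous in $\lambda$, positive for $\lambda=0$ and negative for large $\lambda$. Choose $\lambda>0$ for which it vanishes, and set $V=U+\lambda\mathbf 1_{\R^d\setminus B_1}$. Then $V\geq0$, $1+V(x)\asymp W(|x|)$, $\lambda_0=\lambda$, and $V-\lambda_0=U$ outside $B_1$.

After rescaling space by $\sqrt{M_n}$ and time by $M_n$, Lemma \ref{lem:block} applies to the $n$-th annulus. In the original variables, let $\mathcal S_n$ be its sphere and let $\beta_n\leq\delta_n$ be its stopping times for the path after $T_{2R_n}$. Property (b) holds for intervals of length
\[
\eta_n:=1\wedge\frac{R_n}{4L^2\sqrt{M_n}} .
\]
The assumption on $W$ gives $\sum_n\eta_n^2=\infty$.

Fix $n_0$ with $R_{n_0}\geq R_*\vee r_0\vee8$, and let $n_1\geq n_0$ and $|y|>2R_{n_1}$. Condition on the positions of the diffusion at the times $T_{2R_n},\beta_n,\delta_n$ for $n_0\leq n\leq n_1$, and at $T$. By the strong Markov property, the gaps between these consecutive times are conditionally independent, and the law of each depends only on the positions at its two ends. Their sum is $T$. Let $I_n$ be the indicator of $\{X_{\delta_n}\in\mathcal S_n\}$ and $Z=\sum_{n=n_0}^{n_1}\eta_n^2I_n$. By (b) and \eqref{eq:KR},
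\[
\tp_y(t<T\leq t+1)\leq\te_y\big[1\wedge CZ^{-1/2}\big],\qquad t\geq0 .
\]
By (a) and the strong Markov property, $\te_ye^{-Z}\leq\prod_{n=n_0}^{n_1}(1-c\eta_n^2)$. So $Z\to\infty$ in probability as $n_1\to\infty$, uniformly in $|y|>2R_{n_1}$. Now \eqref{eq:far} shows that $\kappa(t)\to0$, and Theorem \ref{th:criterion}(1) completes the proof.
\end{proof}

\section{Applications, examples and discussion}\label{sec:examples}

\subsection{The optimal radius}
Assume \eqref{eq:D} and $\Theta(\infty)=\infty$. The factors involving $W$ in Theorem \ref{th:main} are then polynomial, and so negligible next to any power of $\varphi_0$. Together with Theorem \ref{th:doubling}(3) and \eqref{eq:gs}, this has two consequences.
\begin{itemize}
\item If $\Xi(\infty)=\infty$, then \eqref{eq:piuc} holds with the radius given by $A(\rho(t))=c\log\sigma(t)$.
\item Every radius for which \eqref{eq:piuc} holds satisfies $A(\rho(t))\leq C\log t$ for large $t$.
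\end{itemize}
For radial potentials $\kappa\asymp1/\sigma$, so the two parts of Theorem \ref{th:main} locate the transition at $\varphi_0(x)^{-2}=\sigma(t)^{1+o(1)}$. In the next two examples $\psi(x)\sim\int_0^{|x|}\sqrt{V}\,dr$ as $|x|\to\infty$. This is classical, and follows from the maximum principle by comparing $\varphi_0$ with $\exp\big(-(1\pm\eta)\int_0^{|x|}\sqrt V\,dr\big)$.

\begin{example}[\textbf{Polynomial potentials}]
Let $V(x)=|x|^\alpha$ with $0<\alpha\leq2$. By Theorem \ref{th:doubling}, $q_t(x,y)\to1$ as $t\to\infty$, uniformly in the region
\[
|x|\vee|y|\leq ct^{2/(2-\alpha)}\quad(\alpha<2),\qquad\qquad|x|\vee|y|\leq e^{ct}\quad(\alpha=2).
\]
This becomes false if $c$ is replaced by a large constant. For large $t$,
\[
\kappa(t)\asymp\begin{cases}t^{-\frac{2-3\alpha}{4-2\alpha}},&0<\alpha<2/3,\\(\log t)^{-1/2},&\alpha=2/3,\\1,&2/3<\alpha\leq2 .\end{cases}
\]
Thus pIUC fails for $2/3<\alpha\leq2$. For $\alpha\leq2/3$ put
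\[
\rho_*(t)=\begin{cases}\Big(\dfrac{(2+\alpha)(2-3\alpha)}{8(2-\alpha)}\,\log t\Big)^{2/(2+\alpha)},&\alpha<2/3,\\[8pt]\big(\tfrac13\log\log t\big)^{3/4},&\alpha=2/3 .\end{cases}
\]
For every $\eta\in(0,1)$, \eqref{eq:piuc} holds with $\rho=(1-\eta)\rho_*$ and fails with $\rho=(1+\eta)\rho_*$. If we only know that $1+V(x)\asymp(1+|x|)^\alpha$ with $\alpha<2/3$, the optimal radius still has order $(\log t)^{2/(2+\alpha)}$.

For $\alpha=2$ the failure of pIUC can be checked against Mehler's formula, which gives
\[
\sup_yq_t(x,y)=(1-e^{-4t})^{-d/2}e^{|x|^2}.
\]
\end{example}

\begin{example}[\textbf{Logarithmic potentials}]
Let $V(x)=\log^\alpha(2+|x|)$ with $\alpha>0$. Then $\sigma(t)^2\asymp t/\log^\alpha t$ for large $t$, and the semigroup is pIUC. The optimal radius, in the same sense as above, is
\[
\rho_*(t)=\frac{\log t}{4(\log\log t)^{\alpha/2}} .
\]
The region in which $q_t(x,y)\to1$ uniformly is much larger when both variables are restricted: it is $|x|\vee|y|\leq ct\log^{\alpha/2}t$.
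\end{example}

\subsection{Comparison with previous results}
On the diagonal, the estimates in \cite{BK,CW} change their form at times of order $|x|/\sqrt{W(|x|)}$. After that they have the same qualitative shape as the ground state term. Theorem \ref{th:doubling} shows that, outside the IUC regime, true comparability begins at times of order $\Theta(|x|)$, which can be much later. For quadratic growth the two scales are $1$ and $\log|x|$.

For the nonlocal operators of \cite{KS}, the process can reach a fixed ball from any distance in one jump, and two-sided pIUC holds for arbitrarily slowly growing potentials. For $-\Delta+V$ under \eqref{eq:D}, two-sided pIUC is equivalent to IUC. The upper bound \eqref{eq:piuc} holds for slowly growing potentials for a different reason, namely the dispersion of the arrival time.

\begin{remark}
Theorem \ref{th:nonradial} covers all profiles of at most quadratic growth. It leaves out the narrow range in which $\Theta(\infty)=\infty$ but $\int^\infty rW(r)^{-1}dr<\infty$, for example $W(r)\asymp r^2\log^\beta r$ with $1<\beta\leq2$. Theorem \ref{th:criterion} and Corollary \ref{cor:test} apply in this range, but we have not decided whether it contains nonradial potentials with pIUC.
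\end{remark}

\end{document}
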